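# A short proof of the Cayley–Oguiso theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Festi, Garbagnati, van Geemen and van Luijk showed that Oguiso's K3 surfaces with a fixed-point-free automorphism of positive entropy are determinantal quartics. They also showed that this automorphism generates the automorphism group, and identified it with a map of Cayley. We give a short proof of these statements and of Oguiso's existence theorem. It does not use the global Torelli theorem, surjectivity of the period map, discriminant groups, Beauville's criterion or a computer.

## 1. Introduction

We work over $\mathbb C$. An automorphism is *free* if it has no fixed point. It has *positive entropy* if it has an eigenvalue of modulus greater than 1 on $H^2$. For a K3 surface $S$, let $\omega$ be a nonzero holomorphic 2-form and put $T(S)=\mathrm{NS}(S)^\perp\subset H^2(S,\mathbb Z)$.

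Let $\eta=(1+\sqrt5)/2$. Let $N$ be the lattice $\mathbb Z[\eta]$ with the form $(a,b)\mapsto 2(ab'+a'b)$, where $'$ is Galois conjugation. Its Gram matrices in the bases $(1,\eta)$ and $(1,\eta^2)$ are
$$\begin{pmatrix}4&2\\2&-4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}4&6\\6&4\end{pmatrix}.$$
The square $4aa'$ of a nonzero vector is a nonzero multiple of 4. Multiplication by $\eta$ changes the sign of the form.

A trilinear form $A=\sum a_{ijk}x_iy_jz_k$ on $(\mathbb C^4)^3$ defines three $4\times4$ matrices of linear forms by
$$A(x,y,z)=z^tM_0(x)\,y=x^tM_1(y)\,z=y^tM_2(z)\,x .$$
Every $4\times 4$ matrix of linear forms in four variables occurs as $M_0$. With indices taken modulo 3,
$$M_n(u)\,v=M_{n+1}(v)^t\,u. \tag{1}$$
Put $S_n=\{\det M_n=0\}\subset\mathbb P^3$. Cayley's maps [Ca] are
$$c_n:S_n\dashrightarrow S_{n+1},\quad u\mapsto\ker M_n(u),\qquad\qquad g=c_2c_1c_0 .$$

**Theorem.**

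**(a)** A K3 surface has Néron–Severi lattice isometric to $N$ if and only if it is isomorphic to a smooth determinantal quartic $S_0$ of Picard number 2. Every smooth quartic model of such a surface is determinantal.

**(b)** Let $S=S_0$ be smooth of Picard number 2. Then $S_1$ and $S_2$ are smooth quartics and the $c_n$ are isomorphisms. The automorphism $g$ is free and has positive entropy. It acts as $\eta^6$ on $\mathrm{NS}(S)$, suitably identified with $N$, and as $-1$ on $T(S)$.

**(c)** For every such $S$, we have $\mathrm{Aut}(S)=\langle g\rangle\cong\mathbb Z$. For any identification $\mathrm{NS}(S)=N$, exactly one automorphism acts as $\eta^6$ (Oguiso's automorphism), and it is $g$ or $g^{-1}$.

**(d)** The smooth determinantal quartics form a nonempty irreducible family with 18 moduli, meaning that its period map has generic rank 18. A very general member has Picard number 2. Thus K3 surfaces with $\mathrm{NS}\cong N$ exist and form a dense subset of an 18-dimensional family.

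Transposing $M_0$ replaces $g$ by $g^{-1}$, so the ambiguity in (c) cannot be avoided.

### Previous proofs

The theorem comprises Theorem 1.2, Proposition 2.2 and the conclusion of Section 3 of [FGGL], in the arXiv numbering.

- Oguiso [O1] obtained the surfaces from the surjectivity of the period map. He constructed the automorphism by lattice gluing and the global Torelli theorem.
- The authors of [FGGL] determined $\mathrm{Aut}(S)$. They computed $O(N)$ and its action on the discriminant group, and excluded the possible orders on $T(S)$ case by case. They deduced (a) from Beauville's criterion [Be], and the generic Picard number from computer point counts over $\mathbb F_{2^n}$, $n\le10$. Their identification with Cayley's map assumes that $\det M_1$ and $\det M_2$ are not identically zero.
- Bhargava, Ho and Kumar [BHK, Theorem 1.5 and §17] gave the simplest proof I know that Cayley's map is free, by means of the hyperdeterminant. Their theorem does not determine $\mathrm{Aut}(S)$.
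- Oguiso [O2, §§4, 6] proved the nonvanishing of the second determinant, starting from Beauville's theorem. He obtained the generic Picard number from a Noether–Lefschetz theorem.
- Hashimoto, Keum and Lee [HKL] classified free automorphisms in Picard number 2, using global Torelli and Pell equations. They refer to [FGGL] for the full group.

### What is new

The contribution is the proof, and chiefly the determination of $\mathrm{Aut}(S)$ in §4. A short argument shows that the group is torsion-free, hence cyclic. A generator is a root of the free automorphism $g$, so it is itself free. The Lefschetz formulas then force its trace on $\mathrm{NS}(S)$ to be 18, so it is $g^{\pm1}$. We never compute $O(N)$ or classify the actions on $T(S)$.

The other large inputs are also replaced by short direct arguments:

- One smoothness criterion gives the nonvanishing of all three determinants, the freeness of $g$ and the intersection matrix. Its use for freeness is the idea of [BHK].
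- One Koszul complex replaces Beauville's criterion.
- Existence and density follow from (a) and local deformation theory.

The paper [FGGL] also contains computer calculations on a particular example over $\mathbb Q$ (its Theorem 4.5 and Proposition 4.10). These are separate results, and they are neither used nor reproved here.

### Standard facts

We use the basic theory of K3 surfaces [BHPV, Ch. VIII]. The lattice $H^2(S,\mathbb Z)$ is even and unimodular of rank 22, and $\mathrm{Pic}(S)=\mathrm{NS}(S)=\omega^\perp\cap H^2(S,\mathbb Z)$. There are no nonzero holomorphic vector fields. Riemann–Roch reads $\chi(E)=2+E^2/2$, with $h^2(E)=h^0(-E)$. We also use three general results.

**(F1) Saint-Donat** [SD, §2.7, Theorems 5.2 and 6.1]. If $\mathrm{NS}(S)$ has no nonzero class of square $0$ or $\pm2$, then an effective class of square 4 is very ample and has $h^0=4$.

**(F2) The Lefschetz formulas** [GH, Ch. 3, §4]. Let $f\in\mathrm{Aut}(S)$ and $f^*\omega=\zeta\omega$. If $\det(1-df_s)\ne0$ at every fixed point $s$, then
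$$\#\mathrm{Fix}(f)=2+\mathrm{tr}(f^*|H^2),\qquad 1+\bar\zeta=\sum_{s\in \mathrm{Fix}(f)}\frac1{\det(1-df_s)} .$$

**(F3) Local Torelli** [BHPV, Ch. VIII]. The periods of the small deformations of $S$ fill a neighbourhood of $[\omega]$ in the quadric $\{\sigma^2=0\}\subset\mathbb P(H^2(S,\mathbb C))$.

## 2. Cayley's map

We call $S_n$ *smooth* if $\det M_n$ and its differential have no common zero in $\mathbb P^3$. This implies that $\det M_n$ is not identically zero. A *critical point* of $A$ is a point $(x,y,z)\in(\mathbb P^3)^3$ such that
$$A(x,y,\cdot)=A(\cdot,y,z)=A(x,\cdot,z)=0,$$
or equivalently $M_0(x)y=M_1(y)z=M_2(z)x=0$.

**Lemma 1.** $S_n$ is smooth if and only if $M_n$ has rank at least 3 everywhere on $\mathbb P^3$ and $A$ has no critical point.

*Proof.* By cyclic symmetry we may take $n=0$. The differential of $\det M_0$ at $x$ is
$$w\longmapsto \mathrm{tr}\big(\mathrm{adj}\,M_0(x)\cdot M_0(w)\big).$$
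It vanishes if $M_0(x)$ has rank at most 2. Suppose the rank is 3, and let $y$ and $z$ span the kernels of $M_0(x)$ and $M_0(x)^t$. They are the unique projective solutions of $A(x,y,\cdot)=0$ and $A(x,\cdot,z)=0$. Then
$$\mathrm{adj}\,M_0(x)=\kappa\, yz^t\quad\text{with }\kappa\neq0, \tag{2}$$
so the differential is $\kappa A(\cdot,y,z)$. It vanishes exactly when $(x,y,z)$ is critical. ∎

**Proposition 2.** Suppose that $S=S_0$ is smooth and contains no line. Then all $S_n$ are smooth, all $c_n$ are isomorphisms, and $g$ is free.

Define $\varphi_n:S\to S_n$ for $n\in\mathbb Z$ by $\varphi_0=\mathrm{id}$ and $\varphi_{n+1}=c_n\varphi_n$, and put $D_n=\varphi_n^*\mathcal O(1)$. Then
$$g^*D_n=D_{n+3},\qquad D_{n-1}+D_{n+1}=3D_n. \tag{3}$$

*Proof.* Let $y,z\neq 0$. By (1), the linear spaces $\mathbb P(\ker M_1(y)^t)$ and $\mathbb P(\ker M_2(z))$ lie in $S_0$. Each is therefore empty or a point, so $M_1$ and $M_2$ have rank at least 3 everywhere. Lemma 1 for $S_0$ shows that $A$ has no critical point. The same lemma then shows that $S_1$ and $S_2$ are smooth.

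Each $c_n$ is a morphism, given locally by a nonzero column of $\mathrm{adj}\,M_n$. By (1), it has the inverse morphism $v\mapsto\ker M_{n+1}(v)^t$. If $g(x)=x$, then $(x,c_0x,c_1c_0x)$ would be a critical point. Hence $g$ is free.

The first formula in (3) follows from $\varphi_{n+3}=\varphi_ng$. By (2) and its cyclic shifts, the morphisms $S\to\mathbb P^{15}$ given by
$$s\mapsto \mathrm{adj}\,M_n(\varphi_n(s))\qquad\text{and}\qquad s\mapsto\varphi_{n+1}(s)\,\varphi_{n-1}(s)^t$$
coincide. The entries of the adjugate are cubics with no common zero on $S_n$. Pulling back $\mathcal O(1)$ therefore gives the second formula. ∎

## 3. The Picard lattice

**Lemma 3.** Let $S_0$ be smooth. The classes $D_0=\mathcal O(1)$ and $D_1=c_0^*\mathcal O(1)$ span a primitive sublattice of $H^2(S_0,\mathbb Z)$. It is isometric to $N$ by $D_0\mapsto1$, $D_1\mapsto\eta^2$.

*Proof.* By Lemma 1, $c_0:S_0\to\mathbb P^3$ is a morphism. Its graph in $\mathbb P^3\times\mathbb P^3$ is cut out by the four bilinear equations $A(x,y,\cdot)=0$. They meet transversally, because a linear relation among their differentials, with coefficient vector $z$, would give a critical point $(x,y,z)$.

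The graph thus has class $(h+k)^4$, where $h,k$ are the two hyperplane classes. Multiplying by $h^2$, $hk$ and $k^2$ gives
$$D_0^2=4,\qquad D_0\cdot D_1=6,\qquad D_1^2=4 .$$
The determinant is $-20$, so the sublattice has index 1 or 2 in its saturation. Index 2 is impossible, because $D_0/2$, $D_1/2$ and $(D_0+D_1)/2$ have odd squares $1$, $1$ and $5$. ∎

**Proof of (a).** By Lemma 3, a smooth $S_0$ of Picard number 2 has $\mathrm{NS}(S_0)=\mathbb ZD_0\oplus\mathbb ZD_1\cong N$.

Conversely, let $\mathrm{NS}(S)=N$. The square of an irreducible curve is at least $-2$ by adjunction, and it is divisible by 4. Hence
$$\text{no effective divisor on $S$ has negative square.} \tag{4}$$
By Riemann–Roch, one of the classes $\pm1\in N$ is effective. By (F1), $S$ has a smooth quartic model.

Take any such model, let $H\in N$ be its hyperplane class, and put $L=\eta^2H$. Then $L^2=4$ and $L\cdot H=6$. So $L$ is effective, and $h^0(L)=4$ by (F1).

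The classes $L-H=\eta H$ and $L-2H=\eta^{-1}H$ have square $-4$. They have $h^0=h^2=0$ by (4), and $\chi=0$. Thus they have no cohomology at all.

Choose coordinates with $(0:0:0:1)\notin S$. Then the Koszul complex of $x_0,x_1,x_2$ is exact on $S$:
$$0\to\mathcal O(L-2H)\to\mathcal O(L-H)^{3}\to\mathcal O(L)^{3}\to\mathcal O(L+H)\to0 .$$
The first two terms have no cohomology, so
$$H^0(L+H)=x_0H^0(L)\oplus x_1H^0(L)\oplus x_2H^0(L).$$
Let $y$ be a column vector whose entries form a basis of $H^0(L)$. Then $x_3y=B(x_0,x_1,x_2)\,y$ for some $4\times4$ matrix $B$ of linear forms. The quartic $\det(x_3I-B)$ is monic in $x_3$ and vanishes on $S$, so it is the equation of $S$. ∎

The vanishing used here is the familiar Ulrich condition behind linear determinantal representations; compare [Be].

## 4. The automorphism group

In this section $S=S_0$ is smooth of Picard number 2. We identify $\mathrm{NS}(S)$ with $N$ as in Lemma 3, and write $T=T(S)$, a lattice of rank 20.

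For $f\in\mathrm{Aut}(S)$ and $\varepsilon=\pm1$,
$$f^*\omega=\varepsilon\omega\quad\Longrightarrow\quad f^*|_T=\varepsilon. \tag{5}$$
Indeed, for $t\in T$ the class $f^*t-\varepsilon t$ is orthogonal to $\omega$, so it lies in $T\cap\mathrm{NS}(S)=0$.

The next observation is due to Oguiso [O1, §2].

**Lemma 4.** A free automorphism $f$ of $S$ acts as $-1$ on $T$ and has trace 18 on $\mathrm{NS}(S)$.

*Proof.* The second formula of (F2) gives $f^*\omega=-\omega$, so $f^*|_T=-1$ by (5). The first formula then reads $0=2-20+\mathrm{tr}(f^*|\mathrm{NS})$. ∎

**Proof of (b).** A line on $S$ would have square $-2$, so there is none, and Proposition 2 applies. Since $\eta^{-2}+\eta^2=3$, the formulas (3) give $D_n=\eta^{2n}$ for all $n$, and $g^*=\eta^6$ on $\mathrm{NS}(S)$. The eigenvalues of this map are $\eta^{\pm6}=9\pm4\sqrt5$, so $g$ has positive entropy. Lemma 4 gives $g^*|_T=-1$. ∎

The next lemma uses two classical devices from the study of finite automorphisms of K3 surfaces: counting symplectic fixed points, and averaging into the invariant lattice (compare [Ni], [Mu]).

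**Lemma 5.** $\mathrm{Aut}(S)$ is torsion-free.

*Proof.* Suppose that $f$ has prime order $p$.

*Case 1: $f^*\omega=\omega$.* Near a fixed point $s$, the map $f$ is linearizable. So $df_s$ has eigenvalues $\lambda_s$ and $\lambda_s^{-1}$, where $\lambda_s\ne1$ is a root of unity. By (5) and (F2), the number of fixed points is
$$m=22+\mathrm{tr}(f^*|\mathrm{NS})\ge20.$$
But (F2) also gives $2=\sum_s|1-\lambda_s|^{-2}\ge m/4$, a contradiction.

*Case 2: $f^*\omega\ne\omega$.* Let $K\subset H^2(S,\mathbb Z)$ be the primitive sublattice of invariant classes. It is orthogonal to $\omega$, so $K\subset\mathrm{NS}(S)$. It is nonzero, since it contains the ample class $\sum_{i=0}^{p-1}(f^*)^iD_0$. Choose a primitive vector $v\in K$ as follows.

- If $K$ has rank 1, let $v$ be a generator. Then $v\cdot K\subset4\mathbb Z$.
- Otherwise $K=\mathrm{NS}(S)$, and we take $v=D_0+D_1$. Then $v\cdot K=10\mathbb Z$.

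By unimodularity there is $w\in H^2(S,\mathbb Z)$ with $v\cdot w=1$. The class $\sum_{i=0}^{p-1}(f^*)^iw$ lies in $K$, and its product with $v$ is $p$. So the prime $p$ is divisible by 4 or by 10, which is absurd. ∎

**Proof of (c).** The automorphisms acting trivially on $\mathrm{NS}(S)$ preserve $D_0$, so they lie in the stabilizer of $S$ in $\mathrm{PGL}_4$. This algebraic group is finite, because $S$ has no nonzero vector field. By Lemma 5 it is trivial. Hence $\mathrm{Aut}(S)$ acts faithfully on $\mathrm{NS}(S)$.

Choose a basis of $\mathrm{NS}(S)_{\mathbb R}$ on the two isotropic rays that bound the positive cone. In this basis an automorphism acts as
$$\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&t\\t^{-1}&0\end{pmatrix},\qquad t>0.$$
The second matrix has order 2, so Lemma 5 excludes it. Thus $f\mapsto t$ embeds $\mathrm{Aut}(S)$ in $\mathbb R_{>0}$. The image is discrete, because the trace $t+t^{-1}$ is an integer. So $\mathrm{Aut}(S)$ is cyclic.

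Let $f$ be a generator. Since $g$ is a power of $f$, a fixed point of $f$ would be fixed by $g$. Hence $f$ is free. Lemma 4 gives $t+t^{-1}=18$, that is, $t=\eta^{\pm6}$. Therefore $f=g^{\pm1}$.

Finally, take any identification of $\mathrm{NS}(S)$ with $N$. Multiplication by $\eta^6$ scales the two isotropic lines by $\eta^6$ and $\eta^{-6}$, in some order. It therefore equals $g^*$ or $(g^{-1})^*$. Uniqueness follows from faithfulness. ∎

## 5. Existence and density

**Proof of (d).** Let $U\subset\mathbb C^{64}$ be the Zariski open set of forms $A$ for which $S_0$ is smooth. The determinant hypersurface in $\mathbb P^{15}$ is singular only along the matrices of rank at most 2, which have codimension 4 in $\mathbb P^{15}$. By Bertini's theorem, a general $\mathbb P^3$ meets the hypersurface in a smooth surface. So $U$ is nonempty and irreducible.

Fix a member $S$ of the family. Put $\Lambda=H^2(S,\mathbb Z)$, and regard $N$ as a primitive sublattice of $\Lambda$ by Lemma 3. Define
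$$Q=\{\sigma^2=0\}\subset\mathbb P(N^\perp\otimes\mathbb C),\qquad Z=\bigcup_{\lambda\in\Lambda\setminus N}Q\cap\lambda^\perp .$$
Then $Q$ is a smooth quadric of dimension 18, and $Z$ is a countable union of hyperplane sections. A marked K3 surface with period in $Q$ has $\mathrm{NS}=N$ exactly when its period is not in $Z$. The line bundles $D_0,D_1$ are defined over the whole family. So the period map on the universal cover of $U$ is a holomorphic map $P:\widetilde U\to Q$.

By (F3), some nonempty open set $V\subset Q$ consists of periods of deformations of $S$. Those with period in $V\setminus Z$ have $\mathrm{NS}=N$. By (a), they are isomorphic to members of our family. Hence
$$V\setminus Z\ \subset\ \bigcup_\gamma\gamma P(\widetilde U),$$
where $\gamma$ runs over the countably many isometries of $\Lambda$ that preserve $N$.

It follows that $P(\widetilde U)$ has positive measure in $Q$. By Sard's theorem, $P$ has generic rank 18. Also, each $P^{-1}(\lambda^\perp)$ with $\lambda\in\Lambda\setminus N$ is a proper analytic subset of the connected manifold $\widetilde U$. Outside these countably many subsets the Picard number is 2. In particular, this holds on a dense subset of $U$ of full measure. ∎

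**An explicit example over $\mathbb C$.** Take
$$a_{ijk}=\exp\big(2^{(16i+4j+k)/64}\big),\qquad 0\le i,j,k\le3 .$$
The 64 exponents are algebraic and linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem, the $a_{ijk}$ are algebraically independent.

Forms with algebraically independent coefficients have full measure. So by (d), one of them defines a smooth quartic of Picard number 2. A field automorphism of $\mathbb C$ carries that form to ours, and it preserves smoothness and the Picard group. Thus our $S_0$ is smooth of Picard number 2, and Cayley's map generates its automorphism group.
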